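\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pw}{PW_b^2(g,\R)}
\DeclareMathOperator{\Rp}{Re}

\title[Sampling and variable bandwidth]{A short proof of the sampling theorem for variable bandwidth via Wilson bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sampling theorem of Andreolli and Gr\"ochenig for truncated Wilson expansions. Their smoothness estimates are replaced by one integration by parts and the orthonormality of the basis. The argument admits larger gaps and less regular windows. We also derive their necessary density condition from a direct count of dimensions.
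\end{abstract}

\maketitle

\section{Introduction}
A signal should be sampled densely where it oscillates quickly, and it may be sampled sparsely elsewhere. To turn this principle into a theorem, one needs a space of functions whose highest frequency depends on time, and a way to compare that frequency with the distance between samples.

For constant bandwidth the comparison takes a few lines~\cite{gr92}. Bernstein's inequality controls the derivative of a function, and Wirtinger's inequality then shows that the function is close to a step function built from its samples. The aim of this note is to show that an equally direct proof is available for the spaces of variable bandwidth introduced by Andreolli and Gr\"ochenig~\cite{ag24}.

\vspace{2mm}

\textbf{The model.}
For a real-valued window $g\in L^2(\R)$ and $n\in\Z$, put $g_n(x)=g(x-n/2)$ and $\psi_{n,l}=e_{n,l}\,g_n$, where
\begin{equation}\label{eq:wilson}
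e_{n,l}(x)=
\begin{cases}
1, & l=0,\ n \text{ even},\\
\frac{1}{\sqrt2}\big(e^{2\pi i lx}+(-1)^{n+l}e^{-2\pi i lx}\big), & l=1,2,\dots
\end{cases}
\end{equation}
Throughout, the index $l=0$ is omitted when $n$ is odd. We say that $g$ generates an orthonormal Wilson basis if the $\psi_{n,l}$ form an orthonormal basis of $L^2(\R)$. Such bases go back to Daubechies, Jaffard and Journ\'e~\cite{djj91}. A bounded sequence $b:\Z\to\{0,1,2,\dots\}$ then defines the space
\[
\pw=\Big\{f=\sum_{n\in\Z}\sum_{l\le b(n)}c_{n,l}\psi_{n,l} : c\in\ell^2\Big\}.
\]
In~\cite{ag24} our $\psi_{2n,0}$ is called $\psi_{n,0}$. The space is the same, since the terms with $l=0$ are never truncated. A set $\Lambda\subseteq\R$ is a \emph{set of sampling} if, for some $A,B>0$,
\begin{equation}\label{eq:ss}
A\|f\|_2^2\le\sum_{\lambda\in\Lambda}|f(\lambda)|^2\le B\|f\|_2^2
\qquad\text{for all } f\in\pw .
\end{equation}

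\vspace{2mm}

\textbf{Results.}
Let $I_k=[\frac k2,\frac{k+1}2)$. We say that $\Lambda$ has \emph{local gaps at most $\delta_k$} if, for every $k\in\Z$, the set $\Lambda\cap I_k$ is finite and nonempty, its consecutive points are at most $\delta_k$ apart, and its first and last points lie within $\delta_k/2$ of the respective endpoints of $I_k$. For a window supported in $[-m,m]$, the bandwidth that is active on $I_k$ is measured by
\[
\mu_k=\max\{b(n)+1 : n\in\Z,\ k-2m<n<k+2m+1\}.
\]
The main theorem of Andreolli and Gr\"ochenig \cite[Theorems~1.2 and~4.1]{ag24} reads as follows.

\begin{theorem}[Sufficient condition for sampling]\label{thm:main}
Suppose that $g\in\mathcal C^1(\R)$ is real-valued, even, supported in $[-m,m]$, and generates an orthonormal Wilson basis. Put
$D=4m\max\{2\pi\|g\|_\infty,\|g'\|_\infty\}$.
Let $\Lambda$ have local gaps at most $\delta_k$, where
\begin{equation}\label{eq:gap}
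\delta_k<\frac{\pi}{\mu_kD}\qquad\text{for all } k\in\Z .
\end{equation}
Then there are weights $w_\lambda>0$ such that $\sum_{\lambda\in\Lambda}w_\lambda|f(\lambda)|^2$ is equivalent to $\|f\|_2^2$ on $\pw$, and every $f\in\pw$ can be reconstructed from $f|_\Lambda$. If $\Lambda$ is also separated, then it is a set of sampling.
\end{theorem}

Our proof gives somewhat more. It suffices that $g$ belongs to the Sobolev space $H^1(\R)$, and the role of $D$ is taken by the smaller constant $\lceil4m\rceil^{1/2}\max\{2\pi,\|g'\|_2\}$; see Theorem~\ref{thm:suff}.

The converse result \cite[Theorem~1.1]{ag24} has a short proof as well.

\begin{theorem}[Necessary density condition for sampling]\label{thm:nec}
Suppose that $g$ is continuous, real-valued and even, generates an orthonormal Wilson basis, and satisfies $|g(x)|\le C(1+|x|)^{-1-\epsilon}$ with $C,\epsilon>0$. If $b(n)\ge1$ for all $n$ and $\Lambda$ is a set of sampling for $\pw$, then there is a constant $C_0$ such that
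\begin{equation}\label{eq:count}
\#(\Lambda\cap I)\ge|I|+\sum_{n/2\in I}b(n)-C_0
\end{equation}
for every compact interval $I$. In particular,
\[
\liminf_{r\to\infty}\inf_{x\in\R}\frac{\#(\Lambda\cap[x-r,x+r])}{2r}
\ge1+\liminf_{r\to\infty}\inf_{x\in\R}\frac1{2r}\sum_{|n/2-x|\le r}b(n).
\]
\end{theorem}

The last inequality is the statement in~\cite{ag24}. A count with bounded error, as in \eqref{eq:count}, is given there for compactly supported windows.

\vspace{2mm}

\textbf{The simplification.}
Every $f\in\pw$ is a sum of blocks $f_n=P_ng_n$ with trigonometric polynomials $P_n$. The original proof of Theorem~\ref{thm:main}, which is the only one we know of, expands $\int_{I_k}|f'|^2$ into three double sums over overlapping blocks. It estimates them separately with Bernstein's inequality and supremum norms, recombines them into a convolution, and applies Young's inequality. The lower sampling bound is then obtained by inverting an operator.

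Our observation is that one should differentiate $P_n$ twice. Since $-P_n''g_n$ is a combination of the same basis functions as $f_n$, an integration by parts gives the identity
\[
\|f_n'\|_2^2=\sum_{l\le b(n)}(2\pi l)^2|c_{n,l}|^2+\|P_ng_n'\|_2^2 ,
\]
which has no mixed terms. The first term produces the factor $b(n)^2$ and the second the factor $2b(n)+1$. Their sum is the square of the quantity $b(n)+1$ that defines $\mu_k$. The blocks are then added with the Cauchy--Schwarz inequality, and both sampling bounds follow from the triangle inequality.

\vspace{2mm}

\textbf{Related work.}
The step functions, the weights and the reconstruction series in our proof are those of Gr\"ochenig's adaptive weights method~\cite{gr92}, and the decomposition into blocks is taken from~\cite{ag24}. Gr\"ochenig and Klotz~\cite{gk17} apply the same method to a notion of variable bandwidth defined by Sturm--Liouville operators. For sharper sampling bounds under an unweighted Bernstein inequality, see Gagnaire~\cite{ga26}. The integration by parts is also classical: it is the identity behind the IMS localization formula for Schr\"odinger operators \cite[Section~3.1]{cfks87}. What we add is its use together with the orthonormality of a Wilson basis.

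The density condition is deduced in~\cite{ag24} from the general theorem of~\cite{fghkr17} on reproducing kernel Hilbert spaces. We do not need that theorem. Instead we extend the dimension count for compactly supported windows in \cite[Theorem~3.1]{ag24} by bounding a dimension by a trace, an idea familiar from Landau~\cite{la67} and from Nitzan and Olevskii~\cite{no12}. The use of the symmetry of $g$ in Step~1 of that proof follows~\cite{ag24}.

\vspace{2mm}

Section~\ref{sec:prelim} contains two elementary lemmas with their proofs. Theorem~\ref{thm:main} is proved in Section~\ref{sec:suff}, and Theorem~\ref{thm:nec} is proved independently in Section~\ref{sec:nec}. No result of~\cite{ag24} is used.

\section{Preliminaries}\label{sec:prelim}
We read off from \eqref{eq:wilson} that
\begin{equation}\label{eq:e}
-e_{n,l}''=(2\pi l)^2e_{n,l}
\qquad\text{and}\qquad
\sum_{l\le b(n)}|e_{n,l}(x)|^2\le2b(n)+1 .
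\end{equation}
Functions in $H^1$ are always identified with their continuous representatives.

\begin{lemma}[Localization formula]\label{lem:ims}
If $P\in\mathcal C^2(\R)$ and $h\in H^1(\R)$ is real-valued with compact support, then
\[
\|(Ph)'\|_2^2=\Rp\langle-P''h,Ph\rangle+\|Ph'\|_2^2 .
\]
\end{lemma}

\begin{proof}
The product rule gives $|(Ph)'|^2=\Rp\big(P'\,\overline{(Ph^2)'}\big)+|Ph'|^2$ almost everywhere. Integrate over $\R$, and integrate the first term on the right by parts.
\end{proof}

\begin{lemma}[Wirtinger's inequality]\label{lem:wirt}
Let $J$ be an interval of length at most $\delta/2$. If $u\in H^1(J)$ vanishes at an endpoint of $J$, then $\int_J|u|^2\le(\delta/\pi)^2\int_J|u'|^2$.
\end{lemma}

\begin{proof}
We may assume that $J=[0,a]$ and $u(0)=0$. The rules $u(2a-x)=u(x)$ and $u(-x)=-u(x)$ extend $u$ to a function of period $4a$ that is locally in $H^1$ and has mean zero. Its Fourier series contains only exponentials $e^{i\omega x}$ with $|\omega|\ge\pi/(2a)\ge\pi/\delta$, so the claim follows from Parseval's identity.
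\end{proof}

\section{Sufficient condition for sampling}\label{sec:suff}
Let $\Lambda$ have local gaps at most $\delta_k$. We cut each $I_k$ at the midpoints between consecutive points of $\Lambda\cap I_k$. This partitions $\R$ into half-open intervals $J_\lambda\ni\lambda$. For $\lambda\in I_k$, the interval $J_\lambda$ extends at most $\delta_k/2$ to either side of $\lambda$. We set
\[
w_\lambda=|J_\lambda|,\qquad Qf=\sum_{\lambda\in\Lambda}f(\lambda)\chi_{J_\lambda},
\]
and write $\Pi$ for the orthogonal projection onto $\pw$.

\begin{theorem}\label{thm:suff}
Suppose that $g\in H^1(\R)$ is real-valued, supported in $[-m,m]$, and generates an orthonormal Wilson basis. Put $N=\lceil4m\rceil$ and $K=\max\{2\pi,\|g'\|_2\}$. If
\[
\gamma:=\frac{\sqrt N\,K}{\pi}\,\sup_{k\in\Z}\delta_k\mu_k<1,
\]
then every $f\in\pw$ satisfies
\begin{equation}\label{eq:weighted}
(1-\gamma)^2\|f\|_2^2\le\sum_{\lambda\in\Lambda}w_\lambda|f(\lambda)|^2\le(1+\gamma)^2\|f\|_2^2
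\end{equation}
and is recovered from its samples by $f=\sum_{j\ge0}(\mathrm{Id}-\Pi Q)^j\,\Pi Qf$.
\end{theorem}

\begin{proof}
Write $f$ as the locally finite sum of the blocks $f_n=P_ng_n$, where $P_n=\sum_{l\le b(n)}c_{n,l}e_{n,l}$. By orthonormality, $\|f_n\|_2^2=\sum_l|c_{n,l}|^2$ and $\|f\|_2^2=\sum_n\|f_n\|_2^2$.

\vspace{2mm}

\textbf{Step 1. One block.}
By \eqref{eq:e} and the Cauchy--Schwarz inequality,
\[
-P_n''g_n=\sum_{l\le b(n)}(2\pi l)^2c_{n,l}\psi_{n,l}
\qquad\text{and}\qquad
\|P_n\|_\infty^2\le(2b(n)+1)\|f_n\|_2^2 .
\]
Lemma~\ref{lem:ims} and orthonormality now give
\begin{equation}\label{eq:block}
\begin{split}
\|f_n'\|_2^2&=\sum_{l\le b(n)}(2\pi l)^2|c_{n,l}|^2+\|P_ng_n'\|_2^2\\
&\le\big(4\pi^2b(n)^2+(2b(n)+1)\|g'\|_2^2\big)\|f_n\|_2^2
\le K^2(b(n)+1)^2\|f_n\|_2^2 .
\end{split}
\end{equation}

\vspace{2mm}

\textbf{Step 2. Adding the blocks.}
For almost every $x\in I_k$, only the indices with $|n-2x|<2m$ contribute to $f'(x)=\sum_nf_n'(x)$. There are at most $N$ of them. Each lies in $(k-2m,k+2m+1)$ and thus satisfies $b(n)+1\le\mu_k$. By the Cauchy--Schwarz inequality,
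\begin{equation}\label{eq:pointwise}
\frac{|f'(x)|^2}{\mu_k^2}\le N\sum_{n\in\Z}\frac{|f_n'(x)|^2}{(b(n)+1)^2}.
\end{equation}

\vspace{2mm}

\textbf{Step 3. Sampling.}
We apply Lemma~\ref{lem:wirt} to $f-f(\lambda)$ on the two parts into which $\lambda$ divides $J_\lambda$, and sum over $\lambda$. With the definition of $\gamma$, \eqref{eq:pointwise} and \eqref{eq:block}, we obtain
\[
\|f-Qf\|_2^2\le\sum_{k\in\Z}\frac{\delta_k^2}{\pi^2}\int_{I_k}|f'|^2
\le\frac{\gamma^2}{K^2}\sum_{n\in\Z}\frac{\|f_n'\|_2^2}{(b(n)+1)^2}
\le\gamma^2\|f\|_2^2 .
\]
Since $\|Qf\|_2^2=\sum_\lambda w_\lambda|f(\lambda)|^2$, the triangle inequality gives \eqref{eq:weighted}. Finally, $f-\Pi Qf=\Pi(f-Qf)$, so $\mathrm{Id}-\Pi Q$ has norm at most $\gamma$ on $\pw$. The reconstruction formula is its Neumann series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $m\ge1/4$, because otherwise every basis function would vanish on $(m,\frac12-m)$. Hence $N<4m+1\le8m$. From $1=\|g\|_2^2\le2m\|g\|_\infty^2$ and $\|g'\|_2^2\le2m\|g'\|_\infty^2$ we get $K^2\le D^2/(8m)$. Therefore \eqref{eq:gap} implies
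\begin{equation}\label{eq:gamma}
\gamma^2\le\frac{NK^2}{D^2}\le\frac{N}{8m}<1,
\end{equation}
and Theorem~\ref{thm:suff} applies. If distinct points of $\Lambda$ are at least $\nu>0$ apart, then $\frac12\min\{\nu,1\}\le w_\lambda\le\frac12$, and \eqref{eq:weighted} yields \eqref{eq:ss}.
\end{proof}

\begin{remark}
The bound \eqref{eq:gamma} remains valid if equality is allowed in \eqref{eq:gap}. It also takes care of two details in Step~4 of the proof of \cite[Theorem~4.1]{ag24}. That step uses $\sup_k\delta_k\mu_k<\pi/D$, which is slightly more than \eqref{eq:gap}. It also counts $4m$ integers in $(-2m-1,2m)$, which is correct when $2m$ is an integer; in general there are $2\lceil2m\rceil$. The proof above needs neither restriction.
\end{remark}

\begin{example}
The simulations in~\cite{ag24} use $g(x)=\sqrt2\cos(\pi x)\chi_{[-1/2,1/2]}(x)$. This window is not in $\mathcal C^1(\R)$, but it is in $H^1(\R)$, so Theorem~\ref{thm:suff} covers it directly. Here $N=2$, $\|g'\|_2=\pi$ and $K=2\pi$, and our condition is $\sup_k\delta_k\mu_k<1/(2\sqrt2)$. Since $D=4\sqrt2\,\pi$, this threshold is twice the one in \eqref{eq:gap}.
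\end{example}

\section{Necessary density condition}\label{sec:nec}
If an interval contains too few samples, then many combinations of the basis functions centered in it vanish at all of these samples. Such combinations have to be detected by samples outside the interval, and the decay of $g$ limits how many can be. The first two steps only serve to exclude large clusters of samples.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
\textbf{Step 1. The functions $\psi_{n,l}$ with $l\le1$ have no common zero.}
For fixed $n$, the $e_{n,l}$ are orthonormal on every interval of length one. If $J$ is an interval with $|J|\le1$, then Parseval's identity and Bessel's inequality give
\[
|J|=\sum_n\sum_l\Big|\int_Jg_n\overline{e_{n,l}}\Big|^2\le\int_J\sum_ng_n^2 .
\]
By the decay of $g$, the function $\sum_ng_n^2$ is continuous, so it is at least $1$ everywhere.

Given $x$, choose $n$ with $g_n(x)\ne0$. If $n$ is even, then $\psi_{n,0}(x)\ne0$. If $n$ is odd, then $\psi_{n,1}(x)=\sqrt2\cos(2\pi x)g_n(x)$ is nonzero unless $4x$ is an odd integer. In that case $4x-n$ is even, and $\psi_{4x-n,0}(x)=g(n/2-x)=g_n(x)\ne0$.

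\vspace{2mm}

\textbf{Step 2. A bound for clusters.}
By Step~1 and compactness, there is a finite set $\mathcal F$ of basis functions with $l\le1$ such that $\sum_{\psi\in\mathcal F}|\psi|^2\ge c>0$ on $[0,1]$. Their integer translates $\psi_{n,l}(\cdot-k)=\psi_{n+2k,l}$ belong to $\pw$ because $b\ge1$. The upper bound in \eqref{eq:ss} thus gives $c\,\#(\Lambda\cap[k,k+1])\le B\,\#\mathcal F$ for all $k\in\Z$. Hence, for some $R$, every interval of length one contains at most $R$ points of $\Lambda$.

\vspace{2mm}

\textbf{Step 3. Counting dimensions.}
Let $I=[\alpha,\beta]$. Let $V$ be the span of the $\psi_{n,l}$ with $n/2\in I$ and $l\le b(n)$, and let $W$ be the subspace of functions in $V$ that vanish on $\Lambda\cap I$. Then
\[
\#(\Lambda\cap I)\ge\dim V-\dim W\ge|I|-1+\sum_{n/2\in I}b(n)-\dim W ,
\]
so it suffices to bound $\dim W$ independently of $I$.

Let $(u_j)$ be an orthonormal basis of $W$. It extends to an orthonormal basis of $V$, and the sum of the squared moduli at a point is the same for all such bases. By \eqref{eq:e}, we therefore have $\sum_j|u_j|^2\le(2\|b\|_\infty+1)\sum_{n/2\in I}g_n^2$. The lower bound in \eqref{eq:ss}, applied to each $u_j$, yields
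\[
A\dim W\le(2\|b\|_\infty+1)\sum_{\lambda\in\Lambda\setminus I}\ \sum_{n/2\in I}g(\lambda-n/2)^2 .
\]
Put $v(t)=C(1+t)^{-1-\epsilon}$ and $S=\sum_{j\ge0}v(j)<\infty$. For $n/2\le\beta<\lambda$ we have
\[
g(\lambda-n/2)^2\le v(\lambda-\beta)\,v(\beta-n/2).
\]
By Step~2, the terms with $\lambda>\beta$ thus contribute at most $RS\cdot2S$ to the double sum. The same bound holds for $\lambda<\alpha$. This proves \eqref{eq:count}, and the density inequality follows after division by $|I|=2r$.
\end{proof}

\end{document}
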